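\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\xx}{\mathbf{x}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\YY}{\mathbf{Y}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\DD}{\mathbf{\Delta}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\pp}{\mathbb{P}}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\jd}{jdrank}
\DeclareMathOperator{\Min}{Min}

\begin{document}

\begin{center}
{\Large\sc The Jacobian dual criterion of birationality\\[3pt]
by linear algebra}
\end{center}
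\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
One gives a short proof of the theorem of D\'oria, Hassanzadeh and Simis
that a rational map on a reduced projective variety is birational onto its
image exactly when its Jacobian dual rank is maximal, together with their
formulas for the inverse. The ground field is arbitrary and the source may
be reducible or degenerate. The only tools are Cramer's rule and the basic
properties of minimal primes. It is also shown that the component-wise form
of the criterion is false as originally stated, and that it becomes true
when distinct components are required to have distinct images.
\end{abstract}

\section*{Introduction}

Let $\FF$ be a rational map given by forms $\ff=(f_0,\ldots,f_m)$ of one
degree in a reduced standard graded algebra $R=k[x_0,\ldots,x_n]$, and let
$S=k[\ff]$. Hulek, Katz and Schreyer (\cite{HKS}), and then Russo and Simis
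(\cite{RS}), detected birationality by means of the syzygies of $\ff$. Simis
(\cite{Si}) brought in the equations of the Rees algebra of $(\ff)$ that are
linear in $\xx=(x_0,\ldots,x_n)$. Their coefficients form a matrix $\psi$
over $S$, the {\em Jacobian dual matrix}. D\'oria, Hassanzadeh and Simis
proved that $\FF$ is birational onto its image if and only if $\psi$ has
rank $n$, and that the inverse can then be read off from $\psi$
(\cite[Theorem 1.18]{DHS}, cited as Theorem 2.18 in the later literature;
all our references are to the arXiv version of January 2011). This criterion
underlies the package \cite{BHSS}.

The proof in \cite{DHS} identifies the Rees algebra of $\FF$ with that of
its inverse, and uses a Koszul--Hilbert lemma drawn from the Hilbert--Burch
theorem. It also calls on the dimension of the Rees algebra of a module, on
a criterion in terms of total rings of quotients, and on a reduction to a
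non-degenerate embedding. The proof given in \cite{BBCHST} for a product of
two irreducible varieties keeps the first two ingredients, and the
multi-graded treatment in \cite{BCD} starts from the same comparison of Rees
algebras.

The goal of this note is to prove the criterion with none of these. Regard
$S$ as a subring of $R$. Then the rows of $\psi$ generate the linear
relations of $x_0,\ldots,x_n$ with coefficients in $S$, and for a domain $R$
the argument runs as follows. Since $\psi\xx=0$, the rank of $\psi$ is at
most $n$. If $\bg$ is an inverse, the equations $g_ix_j-g_jx_i=0$ supply $n$
independent relations, so the rank is $n$. If the rank is $n$, the null
space of $\psi$ is a line. It contains both $\xx$ and a nonzero vector of
$n$-minors of $\psi$, and the latter is therefore an inverse. For a reduced
ring one does this modulo each minimal prime and glues.

Several of the ideas are not new. Inverting a map by solving a linear system
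in $\xx$ is classical, and is the mechanism behind \cite{HKS} and \cite{RS}.
The bound $\rk\psi\leq n$ for a domain is obtained in this way in
\cite{DHS}. Closest in spirit is the work of Chardin, Hassanzadeh and Simis
(\cite[Sections 3.4 and 4]{CHS}). For an irreducible source, they read the
Jacobian dual rank as the number of independent linear equations of the
generic fiber and compare it with the degree of the map; see also \cite{EU}
for the link between birationality and linear fibers. The contribution here
is that these elementary observations suffice for the whole theorem, in the
reduced case and over any field.

One implication stated in \cite{DHS} cannot be proved, because it is false:
maximal rank on every component does not imply birationality
(Example~\ref{two_lines}). We prove it under the additional hypothesis that
distinct components have distinct images, which we show to be necessary. The
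other implications are proved with no added hypothesis.

\medskip

There are two sections. The first sets up the terminology and proves the
criterion, which is Theorem~\ref{main}. The second gives the counterexample
and recovers by the same method the other main result of \cite{DHS}, an
inequality between rank and dimension.

\section{The criterion}

Throughout, $k$ is an arbitrary field. A vector over a graded ring is
{\sc homogeneous} if its coordinates are forms of one degree. We write
$\ee_i$ for the unit vectors and $\Min(A)$ for the set of minimal primes of
a ring $A$. In a reduced Noetherian ring, the minimal primes intersect in
zero and their union is the set of zero-divisors.

\subsection{Prolegomenon: gluing vectors}

Let $A$ be a reduced standard graded $k$-algebra of positive dimension. For
$P\in\Min(A)$ and $\uu,\vv\in A^N$, write
$$\uu\sim_P\vv$$
if the residues of $\uu$ and $\vv$ are nonzero and proportional over the
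field of fractions of $A/P$. Two homogeneous vectors are {\sc equivalent} if
$F\uu=G\vv$ for some regular forms $F,G\in A$.

Part (1) of the next lemma is the usual device of homogeneous prime
avoidance. Part (2) is \cite[Lemma 1.5]{DHS} without the assumption that $k$
is infinite.

\begin{Lemma}\label{glue}
{\rm (1)} For each $P\in\Min(A)$, let $\vv_P\in A^N$ be homogeneous and
nonzero modulo $P$. Then there is a homogeneous vector $\vv$ of positive
degree such that $\vv\sim_P\vv_P$ for every $P$.

{\rm (2)} If $\uu,\vv$ are homogeneous and $\uu\sim_P\vv$ for every
$P\in\Min(A)$, then $\uu$ and $\vv$ are equivalent.
\end{Lemma}

\begin{proof}
(1) The minimal primes are finite in number, homogeneous and pairwise
incomparable, and none contains $A_1$. So we can choose a form $h_P\notin P$
lying in all the other minimal primes, and a linear form $l_P\notin P$. Take
$\vv=\sum_P l_P^{\,c_P}h_P\vv_P$, with exponents $c_P\geq1$ that make the
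degrees of the summands equal.

(2) For each $P$ choose $i(P)$ with $u_{i(P)}\notin P$, hence also
$v_{i(P)}\notin P$. By (1) there is a homogeneous $\ww$ with
$\ww\sim_P\ee_{i(P)}$ for every $P$. The forms $F=\ww\cdot\vv$ and
$G=\ww\cdot\uu$ lie in no minimal prime, while $F\uu-G\vv$ vanishes modulo
all of them.
\end{proof}

\subsection{Rational maps and their inverses}

The definitions are those of \cite{DHS}. Let
$R=k[\XX]/\mathfrak a=k[x_0,\ldots,x_n]$ be a reduced standard graded
$k$-algebra of positive dimension. A {\sc rational datum} on $R$ is a
homogeneous vector $\ff=(f_0,\ldots,f_m)$ of positive degree such that $R$
is torsionfree over $k[\ff]$ and the ideal $(\ff)$ lies in no minimal prime
of $R$. A {\sc rational map} $\FF$ is an equivalence class of rational data.

Fix a representative $\ff$ of $\FF$. The coordinate ring of the image is
$S=k[\ff]$, regraded so that the $f_j$ have degree one. {\em We always view
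$S$ as a subring of $R$.} The composite of $\FF$ with a rational datum $\bg$
on $S$ is then just $\bg$, read as a vector over $R$. Thus $\FF$ is
{\sc birational onto its image} if some rational datum $\bg\in S^{n+1}$ on
$S$ is equivalent over $R$ to $\xx$. Such a $\bg$ is said to
{\sc represent an inverse}.

If $P\in\Min(R)$, torsionfreeness says that $P\cap S$ consists of
zero-divisors of $S$, so it is a minimal prime of $S$. These contractions
intersect in zero, whence
\begin{equation}\label{min}
\Min(S)=\{P\cap S : P\in\Min(R)\}.
\end{equation}
The residue of $\ff$ modulo $P$ defines the {\sc restriction} $\FF|_P$. Its
source has coordinate ring $R/P$, which we present in the same variables
$\XX$, and its image has coordinate ring $S/(P\cap S)$.

We will use the following evident fact. If $\bg\sim_P\xx$, then for every
form $p\in k[\XX]$,
\begin{equation}\label{forms}
p(\bg)\in P\iff p(\xx)\in P.
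\end{equation}

\begin{Lemma}\label{inverse}
A homogeneous vector $\bg\in S^{n+1}$ of positive degree represents an
inverse of $\FF$ if and only if $\bg\sim_P\xx$ for every $P\in\Min(R)$. Any
two such vectors are equivalent over $S$.
\end{Lemma}

\begin{proof}
The condition is necessary because $\xx$ is nonzero modulo every $P$.
Conversely, assume it holds. By Lemma~\ref{glue}(2), $\bg$ is equivalent to
$\xx$, so it remains to see that $\bg$ is a rational datum on $S$. By
(\ref{min}), the ideal $(\bg)$ lies in no minimal prime of $S$. By
(\ref{forms}), the assignment $x_i\mapsto g_i$ defines an isomorphism
$R\simeq k[\bg]$ taking each $P\in\Min(R)$ onto $P\cap k[\bg]$. Hence a
regular element of $k[\bg]$ lies in no $P$. It is then regular on $R$, and
so on $S$.

The last assertion follows from (\ref{min}) and Lemma~\ref{glue}(2) applied
to $S$.
\end{proof}

\subsection{The Jacobian dual matrix}

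Let $\mathcal J$ be the kernel of the map $R[Y_0,\ldots,Y_m]\to R[t]$,
$Y_j\mapsto f_jt$. Choose minimal bihomogeneous generators for the ideal
generated by the biforms of $\mathcal J$ of $\xx$-degree one, and lift them
to biforms $B_1,\ldots,B_s\in k[\XX,\YY]$. Let $\ell_1,\ldots,\ell_r$ be a
basis of $\mathfrak a_1$. A {\sc (weak) Jacobian dual matrix} $\psi$ of
$\FF$ is the Jacobian matrix of $\ell_1,\ldots,\ell_r,B_1,\ldots,B_s$ with
respect to $\XX$, read over $S$ by $Y_j\mapsto f_j$. It has $n+1$ columns
and homogeneous rows.

The one property of $\psi$ that we need is a restatement of this definition:
\begin{equation}\label{rows}
\text{the rows of $\psi$ generate the $S$-module }\
Z=\{\uu\in S^{n+1} : \uu\cdot\xx=0\}.
\end{equation}
Indeed, $Z$ is graded. A homogeneous $\uu\in S^{n+1}$ of degree $q$ has
coordinates $u_i=U_i(\ff)$ with $U_i\in k[\YY]_q$, and the biform
$\sum_iU_i(\YY)X_i$ maps to $(\uu\cdot\xx)t^q\in R[t]$. It maps to zero if
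and only if it is a $k[\YY]$-linear combination of the $\ell$'s and the
$B$'s. Comparing the coefficients of the $X_i$ gives (\ref{rows}).

For $P\in\Min(R)$, let $\rk_P\psi$ be the rank of $\psi$ modulo $P$. The
entries lie in $S$, so this is also the rank modulo $P\cap S$. One says that
$\psi$ {\sc has rank} $\rho$ over $S$ if its $(\rho+1)$-minors vanish and
the ideal of its $\rho$-minors contains a regular element. Since $S$ is
reduced, (\ref{min}) shows that this means $\rk_P\psi=\rho$ for every $P$.
In that case one sets $\jd(\FF)=\rho$ and $\jd_+(\FF)=\rho-r$. By
(\ref{rows}), neither number depends on the choice of $\psi$. The embedding
dimension of $R$ is $\edim(R)=n+1-r$, so
\begin{equation}\label{translate}
\jd_+(\FF)=\edim(R)-1\iff \rk_P\psi=n\ \text{ for every } P\in\Min(R).
\end{equation}

For an $n\times(n+1)$ submatrix $\sigma$ of $\psi$, let
$\DD(\sigma)\in S^{n+1}$ be the vector of its ordered, signed $n$-minors. It
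is homogeneous, and $\sigma\DD(\sigma)=0$ by Laplace expansion.

\begin{Lemma}\label{cramer}
Let $P\in\Min(R)$. Then $\rk_P\psi\leq n$. If an $n\times(n+1)$ submatrix
$\sigma$ of $\psi$ has rank $n$ modulo $P$, then $\DD(\sigma)\sim_P\xx$.
\end{Lemma}

\begin{proof}
By (\ref{rows}) we have $\psi\xx=0$, and $\xx$ is nonzero modulo $P$. This
gives the inequality. Over the field of fractions of $R/P$, the null space
of $\sigma$ is a line containing the nonzero vectors $\xx$ and
$\DD(\sigma)$.
\end{proof}

\subsection{Statement and proof}

\begin{Theorem}\label{main}
Let $\FF$ be a rational map with source ${\rm Proj}(R)$, as above. The
following conditions are equivalent:
\begin{itemize}
\item[{\rm (a)}] $\FF$ is birational onto its image.
\item[{\rm (b)}] $\FF$ has a Jacobian dual rank, and
$\jd_+(\FF)=\edim(R)-1$.
\item[{\rm (c)}] One has $\jd_+(\FF|_P)=\edim(R/P)-1$ for every
$P\in\Min(R)$, and distinct minimal primes of $R$ have distinct contractions
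to $S$.
\end{itemize}
{\sc Supplement.} Assume these conditions, and let $\psi$ be a Jacobian dual
matrix of $\FF$.
\begin{itemize}
\item[{\rm (i)}] The null space of $\psi$ over $S$ has rank one. The
representatives of the inverse are exactly its homogeneous vectors of
positive degree whose coordinates generate an ideal containing a regular
element.
\item[{\rm (ii)}] If $\sigma$ is any $n\times(n+1)$ submatrix of $\psi$ of
rank $n$ over $S$, then $\DD(\sigma)$ represents the inverse. Such a
submatrix exists if $R$ is a domain.
\end{itemize}
\end{Theorem}

In (ii) there is a trivial proviso. The minors have degree zero only if $R$
is a polynomial ring in one variable, and in that case one multiplies them
by a nonzero $f_j$ to get positive degree.

\begin{proof}
We use (\ref{translate}) throughout, for $\FF$ and for its restrictions.

\medskip

(a) $\Rightarrow$ (b) Let $\bg$ represent an inverse. Then $g_ix_j=g_jx_i$
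for all $i,j$, so by (\ref{rows}) the vectors $g_i\ee_j-g_j\ee_i$ are
combinations of the rows of $\psi$. Given $P\in\Min(R)$, choose $i$ with
$g_i\notin P$. The $n$ vectors with $j\neq i$ are independent modulo $P$.
Hence $\rk_P\psi\geq n$, and equality holds by Lemma~\ref{cramer}.

\medskip

(b) $\Rightarrow$ (c) Let $P\in\Min(R)$. Modulo $P$, the rows of $\psi$ are
linear relations of the residue of $\xx$ with coefficients in $S/(P\cap S)$.
By (\ref{rows}) applied to $\FF|_P$, a Jacobian dual matrix of $\FF|_P$ has
rank at least $n$. By Lemma~\ref{cramer} applied to $\FF|_P$, its rank is
exactly $n$.

Now let $P'\in\Min(R)$ satisfy $P'\cap S=P\cap S$. Choose an $n\times(n+1)$
submatrix $\sigma$ of $\psi$ of rank $n$ modulo this prime of $S$, and put
$\DD=\DD(\sigma)$. Lemma~\ref{cramer} gives both $\DD\sim_P\xx$ and
$\DD\sim_{P'}\xx$. For a form $p\in k[\XX]$ we have $p(\DD)\in S$, so
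(\ref{forms}) yields
$$p(\xx)\in P\iff p(\DD)\in P\cap S=P'\cap S\iff p(\xx)\in P'.$$
As $P$ and $P'$ are homogeneous, $P=P'$.

\medskip

(c) $\Rightarrow$ (a) For each $P\in\Min(R)$, apply Lemma~\ref{cramer} to
$\FF|_P$ and lift the resulting vector of minors from $S/(P\cap S)$ to $S$.
This gives a homogeneous $\bg_P\in S^{n+1}$ with $\bg_P\sim_P\xx$. By the
hypothesis and (\ref{min}), the map $P\mapsto P\cap S$ is a bijection onto
$\Min(S)$. So Lemma~\ref{glue}(1), applied to $S$, gives a homogeneous
$\bg\in S^{n+1}$ of positive degree with $\bg\sim_P\bg_P\sim_P\xx$ for every
$P$. By Lemma~\ref{inverse}, $\bg$ represents an inverse.

\medskip

It remains to prove the supplement. The null space has rank one because
$\psi$ has rank $n$. Modulo each $P\in\Min(R)$, the null space of $\psi$ is
the line spanned by $\xx$. Since $R$ is reduced, a vector $\bg\in S^{n+1}$
therefore satisfies $\bg\sim_P\xx$ for every $P$ if and only if $\psi\bg=0$
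and $\bg$ is nonzero modulo every $P$. By (\ref{min}), the last condition
says that $(\bg)$ contains a regular element of $S$. Now (i) follows from
Lemma~\ref{inverse}.

In (ii), Lemma~\ref{cramer} gives $\DD(\sigma)\sim_P\xx$ for every $P$, and
Lemma~\ref{inverse} applies. If $\DD(\sigma)$ has degree zero, then $\xx$ is
a constant vector times a linear form, which is the case of the proviso.
Over a domain, a matrix of rank $n$ has $n$ independent rows, so $\sigma$
exists.
\end{proof}

\begin{Remark}
Item (ii) is stated in \cite{DHS} for submatrices of size
$(\edim(R)-1)\times\edim(R)$. This produces $n+1$ coordinates only when
$\edim(R)=n+1$, which is the case to which the proof there reduces first. In
that case it is the statement above.
\end{Remark}

\section{Complements}

\subsection{The component-wise condition}

Condition (c) of \cite[Theorem 1.18]{DHS} consists of the first clause of
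our (c) only. By Theorem~\ref{main} applied to the domains $R/P$, this
clause says exactly that every restriction $\FF|_P$ is birational onto its
image. The second clause is vacuous for a domain, but it cannot be dropped
in general. It does appear in \cite[Proposition 1.11]{DHS} and is recalled
in the proof of the criterion there, but is not deduced from the ranks.

\begin{Example}\label{two_lines}
Project two concurrent lines in $\pp^2$ onto $\pp^1$, by taking
$$R=k[X_0,X_1,X_2]/\bigl(X_2(X_2-X_0)\bigr),\qquad \ff=(x_0,x_1).$$
The ring $R$ is reduced, and it is free over $S=k[x_0,x_1]$ with basis
$1,x_2$. The ideal $(\ff)$ lies in neither of the minimal primes $(x_2)$ and
$(x_2-x_0)$. So $\ff$ is a rational datum.

Each restriction is an isomorphism between lines. Its module of relations
contains $(x_1,-x_0,0)$ and one of $(0,0,1)$, $(-1,0,1)$. Hence
$\jd(\FF|_P)=2$ and
$$\jd_+(\FF|_P)=1=\edim(R/P)-1$$
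for both primes $P$. On the other hand, a relation $u_0x_0+u_1x_1+u_2x_2=0$
with $u_i\in S$ forces $u_2=0$. So $Z$ is generated by $(x_1,-x_0,0)$, and
$$\jd_+(\FF)=1<2=\edim(R)-1.$$
Thus (b) fails, and $\FF$ is not birational; it is generically two-to-one.
\end{Example}

\subsection{Rank and dimension}

By (\ref{rows}), the transpose of $\psi$ presents the $S$-submodule
$Sx_0+\cdots+Sx_n$ of $R$. The criterion therefore says that $\FF$ is
birational onto its image exactly when this module has rank one. The
following inequality, which is \cite[Proposition 1.15]{DHS}, played no part
in the proof, but it also comes from the equation $\psi\xx=0$.

\begin{Proposition}
If $\FF$ has a Jacobian dual rank, then
$$\dim R-\dim S\leq n-\jd(\FF).$$
\end{Proposition}

\begin{proof}
Choose $P\in\Min(R)$ with $\dim R/P=\dim R$. Let $K\subset L$ be the fields
of fractions of $S/(P\cap S)\subset R/P$, and let bars denote residues. The
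null space of $\psi$ over $K$ has a basis $\vv_0,\ldots,\vv_c$, where
$c=n-\jd(\FF)$. Write $\bar\xx=\sum_az_a\vv_a$ with $z_a\in L$, so that
$L=K(z_0,\ldots,z_c)$.

Choose $j$ with $f_j\notin P$, and a form $p\in k[\XX]$ of positive degree
with $p(\xx)=f_j$. The polynomial
$$p\Bigl(\sum_aT_a\vv_a\Bigr)-\bar f_j\in K[T_0,\ldots,T_c]$$
vanishes at $(z_0,\ldots,z_c)$ and has nonzero constant term. So the $z_a$
are algebraically dependent over $K$, and
$$\dim R-\dim S\leq\dim R/P-\dim S/(P\cap S)={\rm trdeg}_KL\leq c.$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBCHST} N. Botbol, L. Bus\'e, M. Chardin, S. H. Hassanzadeh,
A. Simis and Q. H. Tran, Effective criteria for bigraded birational maps,
J. Symbolic Comput. {\bf 81} (2017), 69--87; arXiv:1602.07490.

\bibitem{BHSS} C. J. Bott, S. H. Hassanzadeh, K. Schwede and D. Smolkin,
RationalMaps, a package for Macaulay2, arXiv:1908.04337.

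\bibitem{BCD} L. Bus\'e, Y. Cid-Ruiz and C. D'Andrea, Degree and
birationality of multi-graded rational maps, Proc. London Math. Soc.
{\bf 121} (2020), 743--787; arXiv:1805.05180.

\bibitem{CHS} M. Chardin, S. H. Hassanzadeh and A. Simis, Degree of rational
maps versus syzygies, arXiv:2007.13017.

\bibitem{DHS} A. V. D\'oria, S. H. Hassanzadeh and A. Simis, A characteristic
free criterion of birationality, arXiv:1101.0197; Adv. Math. {\bf 230}
(2012), 390--413.

\bibitem{EU} D. Eisenbud and B. Ulrich, Row ideals and fibers of morphisms,
Michigan Math. J. {\bf 57} (2008), 261--268; arXiv:0705.3931.

\bibitem{HKS} K. Hulek, S. Katz and F.-O. Schreyer, Cremona transformations
and syzygies, Math. Z. {\bf 209} (1992), 419--443.

\bibitem{RS} F. Russo and A. Simis, On birational maps and Jacobian matrices,
Compositio Math. {\bf 126} (2001), 335--358.

\bibitem{Si} A. Simis, Cremona transformations and some related algebras,
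J. Algebra {\bf 280} (2004), 162--179.

\end{thebibliography}

\end{document}
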